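# Absorbing phase of the rock-scissors-paper game on regular small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rock-scissors-paper game is studied on an arbitrary $z$-regular graph of $N$ sites whose links are temporarily replaced by random ones with probability $P=1-\varepsilon$. Simulations and cluster approximations have indicated that the global oscillation ends in a homogeneous state when $P$ exceeds a threshold. We prove that this absorbing phase exists for $P$ close to 1 and determine its time scale. To leading order in $\varepsilon$, and for large $N$, absorption takes the time $4z\,\varepsilon^{-2}\ln N$ from a uniformly random initial state, and no initial state gives a larger mean. From unequal positive concentrations it takes $(z/2)\,\varepsilon^{-2}\ln N$. These laws depend on the graph only through its degree, so they hold for any amount of quenched randomness. No closure assumption is made.

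## 1. Introduction

Cyclic dominance among three species is found in systems as different as lizard populations [1] and bacterial colonies [2]. Its simplest model is the rock-scissors-paper game, whose behaviour depends strongly on the background. On the square lattice, simulations show a self-organizing pattern that maintains all three species [3, 4], while rigorous results concern mainly one dimension [5, 6]. In a well-mixed population the concentrations follow neutral orbits along which their product is conserved [7]. Species are then lost only through fluctuations, after a time proportional to the population size [8, 9].

Szabó, Szolnoki and Izsák [10] connected these two limits by replacing lattice links with random ones, either permanently (a portion $Q$) or temporarily (with probability $P$). For $Q=0$ their simulations showed a limit cycle above $P_1\approx0.02$, and growing spirals that end in an absorbing state above $P_2\approx0.17$. Four- and six-site approximations reproduced both transitions qualitatively. Szolnoki and Szabó [11] found the same phases on other lattices and for combined randomness.

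The closest analytical work is that of Feldager, Mitarai and Ohta [12]. They considered a ring with fast global exchanges, and remarked that long-range invasions have a similar effect. Expanding in the inverse mixing rate, they found that the product of the concentrations decreases. Their calculation takes the infinite-size limit first, assumes that the expansion converges, and leaves out the symmetric initial state. To our knowledge the absorbing phase has not been proved to exist, and its absorption time has not been determined.

In this work both questions are answered for $P$ close to 1, on every regular graph. As in [12], we follow the product of the concentrations. Its drift is of order $(1-P)^2$, so the correlations must be controlled with small *relative* errors even when a species has only a few individuals. The escape from the central fixed point, where the drift vanishes, needs a separate treatment.

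## 2. The model

We consider a simple graph of $N$ sites, each having $z\ge2$ neighbours. Site $u$ is occupied by a species $\eta_u\in\mathbb Z_3$, and $i+1$ is the predator of $i$. At rate 1 each site chooses a partner. With probability $P$ this is a uniformly random site, and with probability $\varepsilon=1-P$ it is a random neighbour. If the partner holds its predator, the site is invaded. This is the time unit of the master equation in [10]. The graph may be a lattice, a random regular graph, or any of the rewired structures of [10, 11].

The concentrations are $c=(c_0,c_1,c_2)$. We put
$$\pi=c_0c_1c_2\le\tfrac1{27},\qquad x=c-(\tfrac13,\tfrac13,\tfrac13),\qquad \Lambda=\varepsilon^{-2}\ln N .$$
The absorption time $T$ is the first time at which only one species remains. The generator of the process is $L$.

Positive constants $C,\kappa$, and those implied by $O(\cdot)$, depend only on $z$ unless a subscript is shown. We always take $\varepsilon$ small and then $N$ large. The symbol $o_N(1)$ refers to $N\to\infty$ at fixed $\varepsilon$, and $o_\varepsilon(1)$ to the subsequent limit $\varepsilon\to0$. All estimates are uniform in the graph.

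## 3. Absorption times

**Theorem.** *Fix $z\ge2$ and $\gamma>0$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $N\ge N_0(z,\gamma,\varepsilon)$, the following hold on every simple $z$-regular graph of $N$ sites.*

*(a) From every initial configuration, $\mathbb E\,T\le(4z+\gamma)\Lambda$.*

*(b) If the initial states are independent and uniform, then $|T/\Lambda-4z|\le\gamma$ with probability at least $1-\gamma$.*

*(c) If initially $\gamma\le\pi\le\frac1{27}-\gamma$, then $|T/\Lambda-z/2|\le\gamma$ with probability at least $1-\gamma$.*

Thus no arrangement of the species can sustain a long-lived stationary state or limit cycle in this range of $P$. For the networks of [10] the law in (b) reads $T\approx16(1-P)^{-2}\ln N$, whatever the value of $Q$.

The mean-field limit is singular. For $P=1$, equation (3) below gives $\mathbb E\,\pi(t)=\pi(0)e^{-3t/N}$, hence $\mathbb P(T>t)\ge27\pi(0)e^{-3t/N}$. A small fixed share of local invasions therefore shortens coexistence from order $N$ to order $\ln N$.

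The constant $4z$ is the sum of two contributions. Near the centre the amplitude grows from $N^{-1/2}$ at rate $\varepsilon^2/(7z)$, which takes the time $(7z/2)\Lambda$. Near the edges of the ternary phase diagram $\pi$ falls to $1/N$ at rate $2\varepsilon^2/z$, which takes $(z/2)\Lambda$. Sections 6 and 5, respectively, make these statements precise.

## 4. Equations of motion

Let $\eta_u^i$ be the indicator of $\eta_u=i$, and let $n_u^i$ be the fraction of neighbours of $u$ holding $i$. Then
$$L\eta_u^i=P(c_i\eta_u^{i-1}-c_{i+1}\eta_u^i)+\varepsilon(n_u^i\eta_u^{i-1}-n_u^{i+1}\eta_u^i).\tag{1}$$

Let $p^{(n)}_{ij}$ be the probability of finding $i,j$ at the ends of an $n$-step random walk from a uniform site, and write $p_{ij}=p^{(1)}_{ij}$. Let $\langle\cdot\rangle$ be the average over all paths of three distinct sites, and $t_{ijl}$ the frequency of the configuration $(i,j,l)$ along such paths. Define
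$$R^{(n)}_k=c_k\,p^{(n)}_{k+1,k-1},\quad R=R^{(1)},\quad Z=\sum_{n\ge1}2^{-n}\sum_kR_k^{(n)},\quad W=\pi+Z\le1 .$$
All these quantities vanish when a species is missing.

For three-component vectors put $(Jy)_k=y_{k+1}-y_{k-1}$, and let $\circ$ denote the componentwise product. The matrix $J$ is antisymmetric and annihilates constants, and $J^2=-3$ on vectors of zero sum.

Products are estimated with the help of $m_u^i=\eta_u^i+n_u^i+c_i\le3$. Take two sites of the path, possibly equal, or two independent uniform sites. If $i,j$ are the species other than a most abundant one, the average of $m^im^j$ over these sites is at most $C(c_ic_j+\sum_{n\le4}p^{(n)}_{ij})\le CW$. Hence every such average containing $m^0m^1m^2$ is $O(W)$.

When $L$ acts on a product of concentrations and indicators at distinct sites, the Leibniz rule must be supplemented by cross terms, in which one invasion changes several factors. Each cross term carries a factor $1/N$. The invasion $i\to i+1$ at $u$ has rate at most $m_u^im_u^{i+1}$, so each species in the product remains represented by a factor $m$. For products containing all three species, the cross terms are therefore $O(W/N)$.

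From (1), using $p_{ii}=c_i-p_{i,i+1}-p_{i,i-1}$, we obtain
$$Lc_k=-Pc_k(Jc)_k+\varepsilon(p_{k,k-1}-p_{k,k+1}),\tag{2}$$
$$L\pi=-\varepsilon\,x\cdot JR-\Big(3P\pi+\varepsilon\sum_kR_k\Big)\Big/N,\tag{3}$$
$$LR_k=P\big[\pi-R_k+c_k(JR)_k\big]+\varepsilon E_k+O(W/N),\tag{4}$$
where
$$\begin{aligned}E_k={}&(1-\tfrac1z)\,c_k\big[t_{k+1,k,k-1}-t_{k-1,k+1,k-1}+t_{k-1,k+1,k+1}-t_{k,k-1,k+1}\big]\\&-R_k/z+p_{k+1,k-1}(p_{k,k-1}-p_{k,k+1}).\end{aligned}$$
If $t$ and $p$ are products of concentrations, then
$$E_k=-\frac\pi z\big[1+(Jc)_k\big],\qquad JE=\frac{3\pi}{z}\,x.\tag{5}$$

We also need two crude bounds:
$$|L\pi|\le C\varepsilon\pi,\qquad LZ\le9\pi-Z/2.\tag{6}$$
The first follows from (3), since $p_{ij}\le\min(c_i,c_j)$ gives $R_k|(Jc)_k|\le\pi$ and $R_k/N\le\pi$.

For the second, let $i=k+1$ and $j=k-1$. The gain terms of $p^{(n)}_{ij}$ total at most $2c_ic_j+2\varepsilon p_{ij}^{(n+1)}$, and its loss terms at least $P(c_j+c_k)p^{(n)}_{ij}$. The cross term with $c_k$ is nonpositive. Together with (2) and $c_jR_k^{(n)}\le\pi$, this gives
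$$LR_k^{(n)}\le3\pi-(P-\varepsilon)R_k^{(n)}+2\varepsilon R_k^{(n+1)},$$
and summation proves (6).

Finally, a zero-sum vector $V$ satisfies $|V|^2=\frac32V_k^2+\frac12(JV)_k^2\ge\sqrt3\,|V_k(JV)_k|$ for each $k$. Therefore, for *every* $c$,
$$V\cdot P\big[-V+J(c\circ V)\big]\le-P\big(1-1/\sqrt3\big)|V|^2\le-|V|^2/3.\tag{7}$$
This dissipation inequality will fix the direction of the spirals.

## 5. Extended mean-field analysis

We follow the system over an interval of length $\ell=\varepsilon^{-3}$, from a fixed configuration with values $\pi_0>0$ and $W_0$. A bar denotes the expectation at time $t$, and $\Pi=\bar\pi$.

**Proposition 1.** *Fix $0<\beta\le\frac1{54}$ and $0<\gamma<1$, and let $\pi_0\le\frac1{27}-\beta$.*

*(i) $\bar W(\ell)\le e^{-\kappa_\beta/\varepsilon}W_0$.*

*(ii) If $W_0\le\varepsilon^2$, then $\bar W(\ell)\le e^{-(2/z-o_\varepsilon(1))/\varepsilon}W_0$.*

*(iii) Suppose $W_0\le\pi_0/\varepsilon$ and $\pi_0\ge N^{-1+\gamma}$. With probability at least $1-C_\varepsilon N^{-\gamma/2}$, the configuration at time $\ell$ satisfies*
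$$W\le e^{-\kappa_\beta/\varepsilon}W_0,\qquad W\le C\pi,\qquad\pi\ge\kappa_\varepsilon\pi_0,$$
*and, if $W_0\le\varepsilon^2$, also $\pi\ge e^{-(2/z+o_\varepsilon(1))/\varepsilon}\pi_0$.*

*Concentration.* By (6),
$$|\Pi'|\le C\varepsilon\Pi,\qquad \bar W(t)\le C\Pi(t)+e^{-t/2}W_0.\tag{8}$$
In particular $\Pi\ge\kappa_\varepsilon N^{-3}$.

Run two copies that differ at one site, using the same clocks and partners. Each site is chosen as a partner at total rate 1, so the expected number of differences is at most $e^t$. Hence the conditional expectations of $c_i(t)$ and $p_{ij}(t)$ form martingales with jumps at most $C_\varepsilon/N$, occurring at rate at most $N$.

By Bernstein's martingale inequality, these densities lie within $N^{-1/3}$ of their means, except with probability $2\exp(-\kappa_\varepsilon N^{1/3})=o_N(1)\Pi$. Consequently, if $|F|\le CW$ and $g$ is a Lipschitz function of the densities, then
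$$\overline{gF}=g(\bar c,\bar p)\bar F+o_N(1)\bar W.\tag{9}$$

*Decay of correlations.* Put $\xi_u^i=\eta_u^i-c_i$. Equations (1) and (2) give
$$L\xi_u^i=P(c_i\xi_u^{i-1}-c_{i+1}\xi_u^i)+O(\varepsilon m_u^i).$$
Let $u,v,w$ be the sites of the path in any fixed order, and define
$$s_{kl}=c_k\big\langle(\xi_u^{k+1}\xi_v^{k-1}+\xi_u^{k-1}\xi_v^{k+1})\eta_w^l\big\rangle,\qquad d_l=\big\langle(\xi_u^{k+1}\xi_v^{k-1}-\xi_u^{k-1}\xi_v^{k+1})\eta_w^l\big\rangle .$$
Since $\sum_i\xi^i=0$, the quantity $d_l$ does not depend on $k$. In estimating it we may take $k$ to be a most abundant species. Thus $s$ and $d$ are $O(W)$, and
$$\begin{aligned}Ls_{kl}&=P\big[-s_{kl}+c_k(s_{k+1,l}-s_{k-1,l})+c_ls_{k,l-1}-c_{l+1}s_{kl}\big]+O(\varepsilon W),\\ Ld_l&=P\big[-d_l+c_ld_{l-1}-c_{l+1}d_l\big]+O(\varepsilon W).\end{aligned}\tag{10}$$
The first line is the calculation that gave (4). The second holds because the bracket in $d_l$ is a determinant of two zero-sum vectors, whose linear evolution has trace $-P$.

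Take expectations and use (9). The propagator for $\bar s$ is the tensor product of a stochastic matrix in the index $l$ and the propagator of $y'=P(-y+\bar c\circ Jy)$. By (7), $|Jy|$ decays at least as $e^{-t/3}$, so the latter propagator is $O(e^{-t/3})$. The equation for $\bar d$ contracts at rate $P$. With (8), we obtain
$$|\bar s|+|\bar d|\le C\varepsilon\Pi(t)+Ce^{-t/4}W_0 .$$

Let $t_0$ be the first time at which $e^{-t/4}W_0=\varepsilon\Pi(t)$. By (8), for $t_0\le t\le\ell$ we have $\bar W\le C\Pi$ and $\bar s,\bar d=O(\varepsilon)\Pi$.

*Closure.* Let $t\ge t_0$ and let $i,j,k$ be distinct. Since $2c_k\langle\xi_u^i\xi_v^j\eta_w^l\rangle=s_{kl}\pm c_kd_l$, this quantity has mean $O(\varepsilon)\Pi$. Summing over $l$, so does $c_k\langle\xi_u^i\xi_v^j\rangle$. For adjacent $u,v$ this gives
$$\bar R_k=(1+O(\varepsilon))\Pi.\tag{11}$$

Next,
$$c_k\langle\eta_u^i\eta_v^j\eta_w^l\rangle=\pi c_l+c_k\langle\xi_u^i\xi_v^j\eta_w^l\rangle+c_kc_j\langle\xi_u^i\xi_w^l\rangle+c_kc_i\langle\xi_v^j\xi_w^l\rangle .$$
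The last two terms are pair terms of the kind just estimated, multiplied by a concentration. (When a species is repeated, first use $\sum_a\xi^a_w=0$.) The mean is therefore $(\bar c_l+O(\varepsilon))\Pi$. This covers the four three-site terms in $E_k$.

The remaining terms of $E_k$ have the form $p_{ij}p_{kj}$. We show that their mean is $(\bar c_j+O(\varepsilon))\Pi$. By the symmetry between $i$ and $k$, assume $\bar c_k\ge\bar c_i$. There are three cases.

- If $\bar c_j<\varepsilon$, then $\bar c_k\ge1/3$. The bound $p_{ij}p_{kj}\le(c_j/c_k)R_k$ shows that the mean is $O(\varepsilon)\Pi$.
- If $\bar c_j,\bar c_k\ge\varepsilon$, then $g=p_{kj}/(c_kc_j)$ is concentrated. Since $R_i=g\pi$, (9) and (11) show that its value is $1+O(\varepsilon)$. Now use $p_{ij}p_{kj}=c_jgR_k$.
- If $\bar c_k<\varepsilon$, then $\bar c_j>1-2\varepsilon$. From $(c_i-p_{ij})(c_k-p_{kj})\ge0$ we get $R_i+R_k-\pi/c_j\le p_{ij}p_{kj}\le R_k$, and (11) applies.

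Hence (5) holds for the means with an error $O(\varepsilon)\Pi$. In the rest of this proof, $x$ refers to $\bar c$, and $V=J\bar R/\Pi=O(\varepsilon)$. Equations (2)–(4) become
$$\begin{aligned}(\ln\Pi)'&=-\varepsilon\,x\cdot V+o_N(1),\\ V'&=P[-V+J(\bar c\circ V)]+(3\varepsilon/z)\,x+O(\varepsilon^2),\\ x'&=-\bar c\circ Jx+O(\varepsilon).\end{aligned}\tag{12}$$

*Growth of the oscillation.* By (7) and (12),
$$\big(\ln\Pi+\tfrac z6|V|^2\big)'\le-\tfrac z9|V|^2+C\varepsilon^3,\qquad (x\cdot V)'=\tfrac{3\varepsilon}z|x|^2+O(|x||V|+\varepsilon^2).$$
Subtract $\kappa\varepsilon$ times the second relation from the first, with $\kappa$ small enough to absorb the term $|x||V|$. Integration gives
$$\ln\frac{\Pi(t)}{\Pi(t')}\le C\varepsilon^2+\int_{t'}^t\big(C\varepsilon^3-\kappa\varepsilon^2|x|^2\big),\qquad t_0\le t'\le t\le\ell.\tag{13}$$

Since $\Pi=\bar c_0\bar c_1\bar c_2+o_N(1)$, we have $|x|\ge\kappa_\beta$ as long as $\Pi\le\frac1{27}-\frac\beta2$. This condition holds throughout $[0,\ell]$. Otherwise there would be an interval on which $\Pi$ stays between $\frac1{27}-\beta$ and $\frac1{27}-\frac\beta2$ and rises from the first value to the second. There $\Pi\ge\frac1{54}$, so at most an initial part of length $C\ln(1/\varepsilon)$ precedes $t_0$. By (8) and (13), the rise would be $O(\varepsilon\ln(1/\varepsilon))$, a contradiction.

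If $t_0\le\ell$, (13) and the definition of $t_0$ now give
$$\Pi(\ell)\le2\varepsilon^{-1}e^{-t_0/4}e^{-\kappa_\beta\varepsilon^2(\ell-t_0)}W_0 .$$
If $t_0$ is not reached, then $\Pi(\ell)\le\varepsilon^{-1}e^{-\ell/4}W_0$. As $\varepsilon^2\ell=1/\varepsilon$, (i) follows from (8).

*The rate near the edges.* Let $W_0\le\varepsilon^2$. Then $\Pi\le\varepsilon$ before $t_0$, and $\Pi\le2\varepsilon$ afterwards by (13). Thus $\bar c$ stays within $o_\varepsilon(1)$ of the edges.

Put $\rho=\bar c_0\bar c_1+\bar c_1\bar c_2+\bar c_2\bar c_0$. On an edge, the mean-field flow is logistic and $\rho$ is the derivative of the predator concentration, so its time integral is at most 1. By continuous dependence, the integral of $\rho$ over any window of fixed length is at most 2 for small $\varepsilon$. Hence $\int_0^\ell\rho=o_\varepsilon(1)\ell$.

Since $|x|^2=\frac23-2\rho$ and $|\bar c_k(J\bar c)_k|\le\rho$, (12) gives
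$$(x\cdot V)'=-x\cdot V+2\varepsilon/z+O(\varepsilon\rho+\varepsilon^2).$$
Integrating, we find for $t_0\le\ell$ that
$$\ln\frac{\Pi(\ell)}{\Pi(t_0)}=-\frac{2\varepsilon^2}{z}(\ell-t_0)+\frac{o_\varepsilon(1)}\varepsilon.\tag{14}$$
This proves (ii) in the same way as (i).

*Sample paths.* For (iii), redefine the bar by $\bar F(t)=F(\eta(0))+\int_0^tLF$, for $F$ among $c,\pi,Z,R,s,d$. Each $F$ has jumps $O(1/N)$. Except for $F=c$, the estimates of Section 4 bound the sum of rate times absolute jump by $CW$. The martingale $F-\bar F$ therefore has variance at most $C_\varepsilon W_0/N$, or $C_\varepsilon/N$ in the case of $c$.

By Doob's inequality, outside an event of probability $C_\varepsilon N^{-\gamma/2}$ we have $|F-\bar F|\le N^{-\gamma/4}\pi_0$ and $|c-\bar c|\le N^{-1/4}$ throughout $[0,\ell]$. Then (6) gives $\Pi\ge\kappa_\varepsilon\pi_0$, so the former errors are $o_N(1)\Pi$.

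These bounds replace (9). Equations (3), (4), (6) and (10) yield the same differential relations for the new barred quantities. The closure now holds for the realized values, with $p_{ij}p_{kj}=c_jR_iR_k/\pi$ replacing the three cases. Hence (8), (13) and (14) remain valid. Since $W_0\le\pi_0/\varepsilon$, we have $t_0\le C\ln(1/\varepsilon)$, and $\ln\Pi$ changes by $o_\varepsilon(1)$ before $t_0$. This proves (iii). ∎

We can now prove part (c) of the theorem. It suffices to obtain errors $O(\gamma)$, since $\gamma$ is arbitrary.

*Lower bound.* Apply (iii) on successive intervals. After the first one, $W\le\varepsilon^2$, $W\le C\pi$ and $\pi\ge\kappa_\varepsilon\gamma$. The first two inequalities persist. Each further interval lowers $\ln\pi$ by at most $(2/z+o_\varepsilon(1))/\varepsilon$, as long as $\pi\ge N^{-1+\gamma}$. Over $O(\ln N)$ intervals the failure probabilities sum to $o_N(1)$. Hence $T\ge(z/2)(1-2\gamma)\Lambda$ with probability $1-o_N(1)$.

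*Upper bound.* Here we assume only $\pi_0\le\frac1{27}-\beta$. Let $W_n$ be the value of $W$ at time $n\ell$. By (ii), $(W_n)_{n\ge1}$ is a supermartingale until it exceeds $\varepsilon^2$. By (i), this ever happens with probability at most $\varepsilon^{-2}e^{-\kappa_\beta/\varepsilon}=o_\varepsilon(1)$.

Choose the least $n$ with $n\ell\ge(z/2)(1+2\gamma)\Lambda$. By (ii), the expectation of $W_n$ on the event that $\varepsilon^2$ has not been exceeded is at most $N^{-1-\gamma}$. Since $e^{-C\varepsilon t}\pi$ is a supermartingale, $\pi$ then stays below $N^{-1-\gamma/2}$ for a further time $3\ln N$, except with probability $o_N(1)$.

While this bound holds and all three species are present, the second largest concentration is at most $3N^{-\gamma/2}$. So one fixed species $j$ has $c_j\ge0.9$, and (2) gives $Lc_{j-1}\le-c_{j-1}/2$. This situation lasts for the time $3\ln N$ with probability at most $N\cdot N^{-3/2}$.

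Once only two species remain, the number $k$ of predators never decreases, and it increases at rate at least $Pk(N-k)/N$. Absorption follows in mean time $O(\ln N)$. Thus $T\le(z/2)(1+3\gamma)\Lambda$ with probability $1-o_\varepsilon(1)$. ∎

## 6. Escape from the central fixed point

From now on $x$ again refers to the actual concentrations. Let $\tau$ be the first time at which $|x|>\delta$.

**Proposition 2.** *For every $\gamma>0$ there is $\delta\in(0,\frac1{20}]$ such that, for small $\varepsilon$ and large $N$, every initial configuration has $\mathbb E\,\tau\le(7z/2+\gamma)\Lambda$. For independent uniform initial states, $\tau\ge(7z/2-\gamma)\Lambda$ with probability $1-o_N(1)$.*

We assume $\varepsilon\le\delta$ and $t<\tau$. Put $V=JR/\pi$ and $H=\ln(27\pi)=-\frac92|x|^2+O(|x|^3)$. These are smooth functions of the array $t_{ijl}$, whose jumps are $O(1/N)$. Equations (2)–(4) give
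$$\begin{aligned}Lx&=-Jx/3+O(\delta|x|+\varepsilon|V|),\\ LH&=-\varepsilon\,x\cdot V-q/N,\qquad\kappa\le q\le C,\\ LV&=P[-V+J(c\circ V)]+(3\varepsilon/z)\,x+\varepsilon f+O(1/N),\end{aligned}\tag{15}$$
where $f=JE/\pi+(x\cdot V)V-3x/z$. The term $q/N$ comes from the concavity of the logarithms, since invasions occur at a total rate of order $N$.

*The closure error.* Let $\omega=e^{2\pi\mathrm i/3}$ (here $\pi$ has its usual meaning), $\sigma_u=\omega^{\eta_u}$, and let $\zeta=O(|x|)$ be the average of $\sigma_u$. The array $t_{ijl}$ is determined by $\zeta$ and the averages $F=\langle\sigma_u^{a_1}\sigma_v^{a_2}\sigma_w^{a_3}\rangle$ with at least two nonzero exponents. Call a monomial *charged* if its exponents have nonzero sum modulo 3, and *neutral* otherwise.

By (5), $f$ vanishes on product arrays, for which these $F$ are $O(|x|^2)$. By cyclic symmetry, it also vanishes when $x=0$ and all charged $F$ are zero. Smoothness therefore gives
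$$|f|\le C\Big(\sum_{\rm charged}|F|+|x|\sum_{\rm neutral}|F|+|x|^2\Big).\tag{16}$$

To estimate these averages, write (1) as
$$L\sigma_u=\frac{\omega-1}3\big(\sigma_u+\omega^*\phi_u+\omega\,\phi_u^*\sigma_u^*\big),\qquad\phi_u=P\zeta+\frac\varepsilon z\sum_{v\sim u}\sigma_v,$$
where the star denotes complex conjugation. On a monomial $\chi_A$ involving $|A|$ sites, the generator splits accordingly as
$$L=D+\varepsilon K+\zeta B+\zeta^*B'.$$
Here $D$ is diagonal, with an eigenvalue of real part $-|A|/2$. Each of $K,B,B'$ produces monomials with total coefficient modulus at most $2|A|$. The operator $K$ conserves the charge, while $B$ and $B'$ remove at most one site.

For $G=\sum_AG_A\chi_A$ we use a seminorm of the type familiar from [13]:
$$\|G\|=N\max_uG[u],\qquad G[u]=\sum_{A\ni u}|G_A|.$$
Then $|G-G_\emptyset|\le\|G\|$ and $|KG|,|BG|,|B'G|\le2\|G\|$. One invasion changes $G$ by at most $2\|G\|/N$.

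The operator $K$ can add a site $u$ only from one of its neighbours, with weight at most $2/z$ from each. Under $G'=(D+\varepsilon K)G$, the upper derivative of $G[u]$ is therefore at most $(-\frac12+2\varepsilon)G[u]+2\varepsilon\max_vG[v]$. Thus $\|e^{tL_0}G\|\le e^{-t/3}\|G\|$ for both $L_0=D$ and $L_0=D+\varepsilon K$. Dynkin's formula gives
$$G(\eta(t))=(e^{tL_0}G)(\eta(0))+\int_0^t\big((L-L_0)e^{(t-s)L_0}G\big)(\eta(s))\,ds+M_t,\tag{17}$$
with $\mathbb E|M_t|^2\le C\|G\|^2/N$.

Let $\mathcal R$ denote any remainder bounded by $Ce^{-t/3}$ plus a term of mean square at most $C/N$, and let $I_t=\int_0^te^{-(t-s)/3}|x(s)|\,ds$. For $\|G\|\le C$, (17) has two consequences.

1. If $G$ has no constant term, then $|G|\le C\delta+\mathcal R$. Take $L_0=D$.
2. If all monomials of $G$ are charged, then $|G|\le CI_t+\mathcal R$. Take $L_0=D+\varepsilon K$, which cannot create a constant term in this case.

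Each $F$ in (16) is an eigenfunction of $D$ whose eigenvalue has real part at most $-1$. The seminorms of $F,KF,BF,B'F$ are bounded, and $BF,B'F$ have no constant term. For neutral $F$, use statement 1. For charged $F$, apply (17) with $L_0=D$, using statement 2 for $KF$ and statement 1 for $BF$ and $B'F$. The result is $|F|\le C\delta I_t+\mathcal R$. By Minkowski's inequality, the time integrations preserve the form of $\mathcal R$.

Put $S=\int_0^te^{-(t-s)/3}|x(s)|^2ds$, so that $I_t^2\le3S$ and $S'=|x|^2-S/3$. We conclude that
$$|f|\le C\delta(|x|+\sqrt S)+\mu_t,\qquad\mathbb E\,\mu_t^2\le C/N,\tag{18}$$
for $3\ln N\le t<\tau$. For the uniform random start, (18) holds from $t=0$. Indeed the monomials are then orthonormal, so the initial terms in (17) also have mean square $O(1/N)$.

*Lyapunov functions.* We correct $H$ in the manner of the perturbed test function method [14]. Let
$$U=-H+\frac\varepsilon7\,x\cdot(3+2J)V,\qquad Y=|V|^2+\varepsilon^2S,\qquad r=\frac{2\varepsilon^2}{7z}.$$
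Since $(3+2J)(-1+\frac23J)=-7$ on zero-sum vectors, the terms $\varepsilon\,x\cdot V$ cancel in $LU$. From (15), (18) and (7),
$$\begin{aligned}LU&=\tfrac92r|x|^2+\frac{q+O(\varepsilon)}N+O\big(\delta(\varepsilon^2|x|^2+Y)+\varepsilon^2\mu^2/\delta\big),\\ LY&\le-Y/4+C\varepsilon^2(|x|^2+\mu^2)+C/N .\end{aligned}$$

Take a small $\theta>0$, and set $\delta=\theta^2$ and $U_\pm=U\pm\theta Y$. Then
$$U_\pm=\tfrac92(1+O(\delta))|x|^2\pm\theta(1+O(\theta))Y.$$
With $r_\pm=(1\pm C\theta)r$ and $C$ large enough, we obtain
$$LU_+\le r_+U_++C/N+C_\theta\varepsilon^2\mu^2,\tag{19}$$
$$LU_-\ge h_0(U_-)+\kappa_\theta(\varepsilon^2|x|^2+Y)+\kappa/N-C_\theta\varepsilon^2\mu^2,\tag{20}$$
where $h_0(y)=r_-\max(y,0)+\frac1{20}\max(-y,0)+\kappa/N$.

*Lower bound on $\tau$.* For the uniform random start, $|x(0)|\le\delta$ with probability $1-o_N(1)$, and $U_+(0)$ has mean $O(1/N)$ on this event. We have $U_+\ge0$, and $U_+\ge\delta^2$ at time $\tau$. Applying (19) to $e^{-r_+t}U_+$ gives
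$$\mathbb P(\tau\le t)\le C_{\varepsilon,\theta}\,e^{r_+t}/N+o_N(1).$$
This tends to zero for $t=(1-\theta)r_+^{-1}\ln N$.

*Upper bound on $\tau$.* Let $b=b_0/(\varepsilon^2N)$, and define
$$h(y)=\min\{h_0(y),\,h_0(0)e^{|y|/b}\},\qquad\psi'=1/h.$$
Since $\ln h_0$ is concave on each half-line, $\ln h$ is Lipschitz with constant $1/b$.

A jump $\Delta$ of $U_-$ is $O\big((|x|+|V|)/N+N^{-2}\big)$, so it is smaller than $b$. It increases $\psi(U_-)$ by at least $(\Delta-C\Delta^2/b)/h(U_-)$. Summed with the rates, the terms $C\Delta^2/b$ are at most $C\varepsilon^2(|x|^2+|V|^2)/b_0+CN^{-2}$. For large $b_0=b_0(\theta)$ they are absorbed by the second and third terms of (20). Hence
$$L\psi(U_-)\ge1-C_\theta\varepsilon^2N\mu^2 .$$

The variable $U_-$ is bounded, and $h=h_0$ for $|y|\ge C_{\varepsilon,\theta}/N$. So the range of $\psi(U_-)$ has length at most $(r_-^{-1}+20)\ln N+C_{\varepsilon,\theta}$. Dynkin's formula, started at time $3\ln N$, gives
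$$\mathbb E\min(\tau,t)\le(r_-^{-1}+23)\ln N+C_{\varepsilon,\theta}+C_\theta\varepsilon^2t .$$
For $t=\varepsilon^{-3}\ln N$, the right side is $(7z/2+O(\theta)+o_\varepsilon(1))\Lambda$, and consequently $\mathbb P(\tau>t)=O(\varepsilon)$. These bounds are uniform in the initial configuration. Restarting at multiples of $t$ bounds $\mathbb E\,\tau$ by the same expression divided by $1-O(\varepsilon)$. Taking $\theta$ small proves Proposition 2. ∎

*Proof of parts (a) and (b).* At time $\tau$ we have $\pi\le\frac1{27}-\beta$ for some $\beta=\beta(\delta)>0$. By the upper bound of Section 5, absorption follows within a further time $(z/2+\gamma)\Lambda$ with probability $1-o_\varepsilon(1)$. The two stages together have mean duration at most $(4z+2\gamma)\Lambda$. Repeating them in case of failure proves (a).

For the uniform random start, also $\pi\ge\frac1{64}$ at time $\tau$, with probability $1-o_N(1)$. Proposition 2 and the lower bound of Section 5 show that $T\ge(4z-\gamma')\Lambda$ with probability $1-o_N(1)$, for any $\gamma'>0$ and small enough $\varepsilon$. With (a), the positive part of $T/\Lambda-(4z-\gamma')$ then has mean $O(\gamma')$. Markov's inequality with $\gamma'\ll\gamma^2$ completes the proof of (b). ∎

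## 7. Conclusions

We have proved that the absorbing phase observed in [10, 11] exists on every regular graph when the annealed randomness is strong enough. The rare local invasions create pair correlations of order $(1-P)/z$. By (7), their feedback drives the oscillation outwards at all amplitudes. The resulting absorption time is $4z(1-P)^{-2}\ln N$ to leading order, both for a random start and, in the mean, for the worst start. Dimension, clustering and quenched rewiring do not enter at this order.

The proof is restricted to a neighbourhood of $P=1$, whose size we have not evaluated. It does not locate the threshold $P_2$, and it says nothing about the limit cycles at small $P$. Those questions, and the extension to networks with unequal degrees, require further work.
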